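\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}^{c}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Variance of the number of critical points]
{A short proof of the variance asymptotics for \\ critical points of random spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cammarota and Wigman that the number of critical points of a
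random spherical harmonic of degree $\ell$ has variance $\ell^2\log\ell/(27\pi^2)+O(\ell^2)$.
The quadratic part of the two-point correlation function integrates to exactly zero by symmetry.
The rest requires only the leading asymptotics of the Legendre polynomials and one elementary integral.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Random spherical harmonics and their critical points}

Let $\ell\ge2$ be an integer and $\lambda=\ell(\ell+1)$. The real solutions of
$$\Delta f+\lambda f=0$$
on the unit sphere $\Sc^2$ form a space $\Hc_\ell$ of dimension $2\ell+1$, on which $SO(3)$ acts irreducibly.
Given an $L^2$-orthonormal basis $\{Y_{\ell m}\}$ of $\Hc_\ell$ and independent standard Gaussians $a_{\ell m}$,
the random spherical harmonic of degree $\ell$ is
$$f=f_\ell=\sqrt{\frac{4\pi}{2\ell+1}}\sum_{m=-\ell}^{\ell}a_{\ell m}Y_{\ell m}.$$
Its covariance is $\E[f(x)f(y)]=P_\ell(\cos d(x,y))$, with $P_\ell$ the Legendre polynomial and $d$ the geodesic distance.
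We study the random variable
$$\Nc=\Nc(f_\ell)=\#\{x\in\Sc^2:\nabla f_\ell(x)=0\}.$$

The mean of $\Nc$ is asymptotic to $2\ell^2/\sqrt3$, see \cite{Nic,CMW}. Cammarota, Marinucci and Wigman \cite{CMW}
showed that the number of critical points with value in an interval $I$ has variance $c(I)\ell^3+O(\ell^{5/2})$,
and that $c(\R)=0$. The true order of $\Var(\Nc)$ was then found by Cammarota and Wigman \cite{CW}.

\subsection{Statement of the theorem}

Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{CW}}]\label{th}
As $\ell\to\infty$ we have, with an absolute implied constant,
$$\Var(\Nc(f_\ell))=\frac{1}{27\pi^2}\,\ell^2\log\ell+O(\ell^2).$$
\end{theorem}

Apart from elementary facts, the proof uses the Kac-Rice formula and two classical asymptotic formulas for
orthogonal polynomials. These are stated in Section \ref{sec:KR} and Appendix \ref{app}.
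No result of \cite{CMW} or \cite{CW} is used.

\begin{remark}
Almost surely $f_\ell$ is a Morse function, so it has $\Nc/2+1$ extrema and $\Nc/2-1$ saddles.
As observed in \cite{CW}, each of these numbers therefore has variance $\Var(\Nc)/4$.
\end{remark}

\subsection{The method and earlier work}

The proof in \cite{CW} is the only one known to us; the central limit theorem of Cammarota and Marinucci \cite{CM2}
takes Theorem \ref{th} as an input. That proof starts from an approximate Kac-Rice formula, obtained in \cite{CMW}
by partitioning the sphere. It expands the two-point correlation function to fourth order in eight entries of a
\emph{conditional} covariance matrix, and evaluates the derivatives by computer. Several terms of the expansion
have size $\ell^3$ and cancel only at the end. To control them up to $O(\ell^2)$ one needs expansions with several terms
for the first four derivatives of $P_\ell$.

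We expand instead in the \emph{unconditional} matrix $R$ of correlations between the derivatives of $f$ at two points.
The whole quadratic term then integrates to zero (Lemma \ref{lem:quad}), so nothing of size $\ell^3$ appears.
In the quartic term $R$ may be replaced by its leading part, which has rank two (Lemma \ref{lem:R}).
This leaves a single coefficient, which we compute by hand (Lemma \ref{lem:const}).
We also verify that the exact Kac-Rice formula applies, so no partition is needed.

Several ideas come from earlier work. Separating short from long distances and expanding the two-point function
at long distances is the scheme of \cite{Berry,Wig,CMW,CW}. Our expansion is the two-point form of the
Wiener chaos expansion. The vanishing of the second chaos is the known explanation of Berry's cancellation \cite{MPRW};
see \cite{CM1} for critical points on the sphere, \cite{Gass} for Euclidean random waves, and \cite{GMPPS} for its
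relation to invariance under $f\mapsto cf$. Lemma \ref{lem:quad} is a version of this fact.
That a single coefficient governs the fourth chaos was found in \cite{MRW} for the nodal length and in \cite{CM2}
for critical points, in both cases by comparison with an already known variance.
Finally, the difference quotient in Section \ref{sec:short} is a standard device for bounding second moments,
see e.g.\ \cite{AL}.

\section{On the Kac-Rice formula for the second moment}\label{sec:KR}

Let $g:U\to\R^n$ be a smooth Gaussian field on an open set $U\subseteq\R^n$, and suppose that $g(x)$ has a density
$\varphi_{g(x)}$ for every $x$. By \cite[Theorem 6.2 and Proposition 6.5]{AW}, almost surely all zeros of $g$ are
non-degenerate, and the expected number of zeros in a Borel set is the integral over that set of
$$\varphi_{g(x)}(0)\cdot\E\big[\,|\det Dg(x)|\ \big|\ g(x)=0\big].$$
We apply this, in charts, to $\nabla f$ and to $(x,y)\mapsto(\nabla f(x),\nabla f(y))$ on $\{y\ne\pm x\}$.
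With the gradient and the Hessian $H$ of $f$ written in orthonormal frames, the two intensities are
\begin{align*}
K_1&=\varphi_{\nabla f(x)}(0)\cdot\E\big[\,|\det H(x)|\ \big|\ \nabla f(x)=0\big],\\
K_2&=\varphi_{(\nabla f(x),\nabla f(y))}(0,0)\cdot\E\big[\,|\det H(x)\det H(y)|\ \big|\ \nabla f(x)=\nabla f(y)=0\big].
\end{align*}
By isotropy $K_1=\E[\Nc]/(4\pi)$, and $K_2$ is a function of $\phi=d(x,y)$. Put $k(\phi)=K_2(\phi)/K_1^2$.

\begin{proposition}\label{prop}
Fix $C\ge1$. For all sufficiently large $\ell$, the vector $(\nabla f(x),\nabla f(y))$ is non-degenerate whenever $y\ne\pm x$, and
\begin{equation}\label{var}
\Var(\Nc)=2\,\E[\Nc]+(\E[\Nc])^2\int_0^{\pi/2}(k(\phi)-1)\sin\phi\,d\phi .
\end{equation}
Moreover $k(\phi)=O_C(1)$ for $0<\phi\le C/\ell$.
\end{proposition}

\subsection{Restriction to the equator}

Let $t$ be the longitude and $s$ the latitude, and set
$$F(t)=f(t,0),\qquad G(t)=\partial_sf(t,0).$$
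On the equator the frame $(\partial_t,\partial_s)$ is orthonormal and the Christoffel symbols vanish.
Since $\tr H=-\lambda f$, we have there
\begin{equation}\label{FG}
\nabla f=\begin{pmatrix}F'\\ G\end{pmatrix},\qquad
H=\begin{pmatrix}F''&G'\\ G'&-\lambda F-F''\end{pmatrix}.
\end{equation}
Differentiating the covariance $P_\ell(\cos s\cos s'\cos(t-t')+\sin s\sin s')$ at $s=s'=0$ shows that $F$ and $G$
are independent stationary processes, with respective covariance functions
$$p(\phi)=P_\ell(\cos\phi),\qquad q(\phi)=P'_\ell(\cos\phi)=-\frac{p'(\phi)}{\sin\phi}.$$
From $P_\ell(1)=1$, $P'_\ell(1)=\lambda/2$ and $P''_\ell(1)=\lambda(\lambda-2)/8$ we get
\begin{equation}\label{moments}
\Var F=1,\quad \Var F'=\Var G=\frac\lambda2,\quad
\Var F''=\frac{\lambda(3\lambda-2)}8,\quad \Var G'=\frac{\lambda(\lambda-2)}8 .
\end{equation}
Both processes are trigonometric polynomials of degree at most $\ell$. Hence stationarity and Parseval's identity give
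\begin{equation}\label{bern}
\Var F^{(j)}\le\ell^{2j},\qquad \Var G^{(j)}\le\ell^{2j+2}\qquad(j\ge0).
\end{equation}

\subsection{Proof of Proposition \ref{prop}}\label{sec:short}

Since $f(-x)=(-1)^\ell f(x)$, it suffices to consider $0<\phi\le\pi/2$. Place $x$ and $y$ on the equator,
at longitudes $0$ and $\phi$. The covariance matrix of $(\nabla f(x),\nabla f(y))$ has determinant
\begin{equation}\label{det}
(\lambda/2)^4\,(1-r_1(\phi)^2)(1-r_2(\phi)^2),\qquad r_1=-2p''/\lambda,\quad r_2=2q/\lambda .
\end{equation}
By Lemma \ref{lem:leg}, after enlarging $C$ we have $|r_1|,|r_2|\le1/2$ on $[C/\ell,\pi/2]$.

For smaller $\phi$ we use the Mehler-Heine formula \eqref{MH} and its derivatives. They give, uniformly on every circle
centred at the origin of the complex plane,
$$r_1\Big(\frac\zeta\ell\Big)\to-2J_0''(\zeta)=\frac2\pi\int_0^\pi e^{i\zeta\cos\theta}\cos^2\theta\,d\theta,\qquad
r_2\Big(\frac\zeta\ell\Big)\to-\frac{2J_0'(\zeta)}\zeta=\frac2\pi\int_0^\pi e^{i\zeta\cos\theta}\sin^2\theta\,d\theta .$$
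Both limits are characteristic functions of bounded symmetric random variables with densities. Thus they have modulus less
than $1$ at real $\zeta\neq0$, and negative second derivative at $0$. The functions $(1-r_j(\zeta/\ell)^2)/\zeta^2$ are entire,
because $r_j$ is even and $r_j(0)=1$. By the maximum principle they converge uniformly on $|\zeta|\le C$, and we have just
seen that their limits are positive on $[0,C]$. So there is $c=c(C)>0$ such that, for large $\ell$,
\begin{equation}\label{lower}
1-r_j(\phi)^2\ge c\,(\ell\phi)^2\qquad(0<\phi\le C/\ell,\ \ j=1,2).
\end{equation}

This proves the non-degeneracy. Critical points come in antipodal pairs, so there are $(\Nc)^2-2\Nc$ ordered pairs of
critical points with $y\ne\pm x$. As $K_2(\pi-\phi)=K_2(\phi)$, the Kac-Rice formula says that the mean of this number is
$(4\pi)^2\int_0^{\pi/2}K_2(\phi)\sin\phi\,d\phi$. This is \eqref{var}.

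Finally let $\phi\le C/\ell$. By \eqref{det} and \eqref{lower}, the density in the definition of $K_2$ is
$O_C(\ell^{-6}\phi^{-2})$. Write $V=(F',G)^T$, so that the first column of $H$ is $V'$. Under the condition $V(0)=V(\phi)=0$,
this column at $t\in\{0,\phi\}$ equals
$$V'(t)-\frac{V(\phi)-V(0)}{\phi}=\frac1\phi\int_0^\phi\big(V'(t)-V'(t')\big)\,dt'.$$
By \eqref{bern} the entries of this vector have unconditional standard deviation at most $\ell^3\phi$, and those of the
second column of $H$ have standard deviation $O(\ell^2)$. After conditioning, all these variables are still centred Gaussian,
and their variances have not increased. Since $|\det H|$ is at most the product of the lengths of the columns,
H\"older's inequality bounds the conditional expectation in $K_2$ by $O((\ell^3\phi)^2\ell^4)$.
Hence $K_2(\phi)=O_C(\ell^4)$. On the other hand $K_1\asymp\ell^2$, by the formula \eqref{mean} below,
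which uses only \eqref{FG} and \eqref{moments}. \qed

\section{Proof of Theorem \ref{th}}

\subsection{Kac-Rice formula in normalised coordinates}

Given an orthonormal frame at a point, let $f_1,f_2$ be the components of $\nabla f$, and define
$$X=(X_0,\dots,X_4)^T=\Big(f,\ \sqrt{\tfrac2\lambda}\,f_1,\ \sqrt{\tfrac2\lambda}\,f_2,\
\frac{H_{11}-H_{22}}\sigma,\ \frac{2H_{12}}\sigma\Big)^T,\qquad \sigma^2=\frac{\lambda(\lambda-2)}2 .$$
On the equator $X_3=(\lambda F+2F'')/\sigma$ and $X_4=2G'/\sigma$. A stationary process is uncorrelated with its derivative at the
same point, and $\E[FF'']=-\lambda/2$. Together with \eqref{moments}, this shows that $X$ is a standard Gaussian vector in $\R^5$.
Let $\gamma$ be its density. From $4\det H=(\tr H)^2-(H_{11}-H_{22})^2-4H_{12}^2$ we obtain
\begin{equation}\label{Q}
\det H=\frac{\lambda^2}8\,Q(X),\qquad Q(u)=2u_0^2-\Big(1-\frac2\lambda\Big)(u_3^2+u_4^2).
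\end{equation}
The gradient is independent of $H$ and has density $1/(\pi\lambda)$ at $0$. Therefore
\begin{equation}\label{mean}
\E[\Nc]=4\pi K_1=\frac\lambda2\,\E|Q(X)| .
\end{equation}

Let $\mu$ be the measure on the subspace $L=\{u\in\R^5:u_1=u_2=0\}$ whose Lebesgue density is proportional to $|Q|$,
normalised so that
$$d\nu=\gamma\,d\mu$$
is a probability measure. For a real $5\times5$ matrix $R$ of operator norm $\|R\|<1$, let $\gamma_R$ be the centred Gaussian density
on $\R^5\times\R^5$ with covariance $\left(\begin{smallmatrix}I&R\\ R^T&I\end{smallmatrix}\right)$, and put
$$\Phi(R)=\iint\gamma_R(u,v)\,d\mu(u)\,d\mu(v).$$
Write $X(t)$ for the vector $X$ at longitude $t$ on the equator, in the frame $(\partial_t,\partial_s)$, and let
$$R(\phi)=\E[X(0)X(\phi)^T].$$
By \eqref{Q} we have $K_1=\frac\lambda4\int_L|Q|\gamma\,du$ and, if $\|R(\phi)\|<1$,
$K_2(\phi)=(\frac\lambda4)^2\iint_{L\times L}|Q(u)Q(v)|\gamma_{R(\phi)}\,du\,dv$. Thus
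\begin{equation}\label{kPhi}
k(\phi)=\Phi(R(\phi))\qquad\text{whenever }\|R(\phi)\|<1 .
\end{equation}

\subsection{Expansion of the two-point correlation function}

The Fourier transform of $\gamma_R$ is $\exp(-\frac12|\xi|^2-\frac12|\eta|^2-\xi^TR\eta)$. This gives Plackett's identity \cite{Pl}
$$\frac{\partial\gamma_R}{\partial R_{jm}}=\frac{\partial^2\gamma_R}{\partial u_j\,\partial v_m}.$$
For $\|R\|\le1/2$ each derivative of $\gamma_R$ is $O(e^{-(|u|^2+|v|^2)/4})$, and the density of $\mu$ is $O(|u|^2)$ uniformly in $\ell$.
So we may differentiate under the integral sign, and each derivative of $\Phi$ is bounded on $\|R\|\le 1/2$ uniformly in $\ell$.
The term of degree $n$ in the Taylor expansion of $\Phi$ at $0$ is
\begin{equation}\label{Phin}
\Phi_n(R)=\frac1{n!}\iint(\nabla_u^TR\,\nabla_v)^n\,[\gamma(u)\gamma(v)]\,d\mu(u)\,d\mu(v),
\end{equation}
a homogeneous polynomial with bounded coefficients. It vanishes for odd $n$, since $\mu$ is invariant under $u\mapsto-u$. Hence
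\begin{equation}\label{taylor}
\Phi(R)=1+\Phi_2(R)+\Phi_4(R)+O(\|R\|^6)\qquad(\|R\|\le1/2).
\end{equation}

\subsection{Asymptotics for the Kac-Rice integral}

We need two lemmas, which are proved in Section \ref{sec:aux}. The first removes the quadratic term.

\begin{lemma}\label{lem:quad}
For every $\ell\ge2$,
$$\int_0^{\pi/2}\Phi_2(R(\phi))\sin\phi\,d\phi=0 .$$
\end{lemma}

The second gives the leading part of $R(\phi)$. Set
\begin{equation}\label{Apsi}
A=\sqrt{\frac{2}{\pi\ell\sin\phi}},\qquad \psi=\Big(\ell+\frac12\Big)\phi-\frac\pi4,\qquad
w=(1,\ i\sqrt2,\ 0,\ -\sqrt2,\ 0)^T .
\end{equation}
The vector $w$ is the limiting value of $X(0)$ for the wave $F(t)=e^{i\ell t}$, $G=0$, which travels along the equator.

\begin{lemma}\label{lem:R}
Uniformly for $1/\ell\le\phi\le\pi/2$,
$$R(\phi)=A\,\Re\big(e^{i\psi}\,\overline w\,w^T\big)+O\big((\ell\phi)^{-3/2}\big).$$
\end{lemma}

In particular $\|R(\phi)\|=O((\ell\phi)^{-1/2})$, and we can fix an absolute constant $C\ge1$ such that
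$\|R(\phi)\|\le1/2$ on $[C/\ell,\pi/2]$. On this interval \eqref{kPhi}, \eqref{taylor} and Lemma \ref{lem:R} give
$$k(\phi)-1-\Phi_2(R(\phi))=A^4h(\psi)+O\big((\ell\phi)^{-3}\big),\qquad
h(\psi)=\Phi_4\big(\Re(e^{i\psi}\,\overline w\,w^T)\big).$$
On $(0,C/\ell]$ the left-hand side is $O(1)$, by Proposition \ref{prop} and the trivial bound $\|R(\phi)\|\le1$.
Both error terms contribute $O(\ell^{-2})$ when integrated against $\sin\phi\,d\phi$. By Lemma \ref{lem:quad}, therefore,
\begin{equation}\label{red}
\int_0^{\pi/2}(k(\phi)-1)\sin\phi\,d\phi=\frac4{\pi^2\ell^2}\int_{C/\ell}^{\pi/2}\frac{h(\psi)}{\sin\phi}\,d\phi+O(\ell^{-2}).
\end{equation}

The function $h$ is a trigonometric polynomial of degree at most four with bounded coefficients. To find its constant term, put
$D=w^T\nabla$ and $\overline D=\overline w^T\nabla$. Then
$$\nabla_u^T\,\Re(e^{i\psi}\,\overline w\,w^T)\,\nabla_v=\tfrac12\big(e^{i\psi}\,\overline D_uD_v+e^{-i\psi}D_u\overline D_v\big).$$
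By \eqref{Phin} and the binomial theorem, the constant term of $h$ is
$$\frac1{4!}\cdot\frac1{2^4}\binom42\tau^2=\frac{\tau^2}{64},\qquad\text{where}\quad\tau=\int(D\overline D)^2\gamma\,d\mu .$$
The integral $\int_{C/\ell}^{\pi/2}e^{im\psi}\,d\phi/\sin\phi$ equals $\log\ell+O(1)$ for $m=0$. For integers $m\ne0$ it is $O(1)$
by one integration by parts, since $1/\sin\phi$ is monotone and $O(\ell)$ while $\psi'=\ell+\frac12$. So \eqref{red} becomes
\begin{equation}\label{main}
\int_0^{\pi/2}(k(\phi)-1)\sin\phi\,d\phi=\frac{\tau^2}{16\pi^2}\cdot\frac{\log\ell}{\ell^2}+O(\ell^{-2}).
\end{equation}

\subsection{The leading constant}

The last lemma is also proved in Section \ref{sec:aux}.

\begin{lemma}\label{lem:const}
We have
$$\E[\Nc]=\frac{2}{\sqrt3}\,\lambda+O(1),\qquad \tau=-\frac23+O(\ell^{-2}).$$
\end{lemma}

Inserting \eqref{main} and Lemma \ref{lem:const} into \eqref{var}, we conclude that
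$$\Var(\Nc)=\frac{4\ell^4}3\cdot\frac49\cdot\frac{\log\ell}{16\pi^2\ell^2}+O(\ell^2)=\frac{\ell^2\log\ell}{27\pi^2}+O(\ell^2).$$
This proves Theorem \ref{th}. \qed

\section{Proofs of the lemmas}\label{sec:aux}

The space $L$ has dimension three and $|Q|$ is homogeneous of degree two. So under $\nu$ the radius $\rho=|u|$ is independent of
$u/|u|$ and has density proportional to $\rho^4e^{-\rho^2/2}$. In other words $\rho^2$ is chi-squared with five degrees of freedom, and
\begin{equation}\label{chi}
\int\rho^2\,d\nu=5,\qquad\int\rho^4\,d\nu=35 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:quad}]
Let $M$ be the matrix with entries
$$M_{jm}=\int\partial_j\partial_m\gamma\,d\mu=\int(u_ju_m-\delta_{jm})\,d\nu .$$
Then $\Phi_2(R)=\frac12\tr(MRMR^T)$ by \eqref{Phin}, and $\tr M=0$ by \eqref{chi}. The measure $\nu$ is invariant under rotations of
$(u_3,u_4)$, so $M=\operatorname{diag}(M_{00},-1,-1,M_{33},M_{33})$. By \eqref{Q}, the quantity
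$$S=X^TMX$$
is thus a linear combination of $f^2$, $|\nabla f|^2$ and $\det H$. It does not depend on the frame, and it is an even function on $\Sc^2$.

The map $f\mapsto\int_{\Sc^2}S(y)\,dy$ is a rotation invariant quadratic form on $\Hc_\ell$. Its eigenspaces are invariant and
$\Hc_\ell$ is irreducible, so it is a multiple of $\|f\|^2_{L^2}$. Its expectation is $4\pi\tr M=0$, so it vanishes identically.
Being even, $S$ then has integral zero over every hemisphere. Finally, Wick's formula and isotropy give
$$\E[S(x)S(y)]=(\tr M)^2+2\tr\big(MR(\phi)MR(\phi)^T\big)=4\,\Phi_2(R(\phi)),\qquad\phi=d(x,y).$$
The lemma follows on integrating in $y$ over the hemisphere centred at $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:R}]
The coordinates $X_2$ and $X_4$ are bounded multiples of $G/\ell$ and $G'/\ell^2$. An entry of $R(\phi)$ involving either of them is
therefore zero or $O(|q^{(j)}(\phi)|/\ell^{j+2})$ with $j\le2$. By Lemma \ref{lem:leg} it is $O((\ell\phi)^{-3/2})$.

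Up to errors $O(1/\ell)$ in the coefficients, the other coordinates are
$$X_0=F,\qquad X_1=\sqrt2\,F'/\ell,\qquad X_3=\sqrt2\,(F+2F''/\ell^2).$$
For $0\le j,m\le2$, Lemma \ref{lem:leg} gives
$$\E\Big[\frac{F^{(j)}(0)}{\ell^j}\cdot\frac{F^{(m)}(\phi)}{\ell^m}\Big]=(-1)^j\,\frac{p^{(j+m)}(\phi)}{\ell^{j+m}}
=A\,\Re\big(e^{i\psi}\,\overline{i^{\,j}}\;i^{\,m}\big)+O\big((\ell\phi)^{-3/2}\big).$$
Substituting $i^{\,j}$ for $F^{(j)}/\ell^j$ in $X_0,X_1,X_3$ yields $1,\,i\sqrt2,\,-\sqrt2$, the corresponding entries of $w$.
The claim follows by bilinearity, since $A/\ell=O((\ell\phi)^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:const}]
We replace the factor $1-2/\lambda$ in $Q$ by $1$. This changes $Q$ by $O(\ell^{-2}|u|^2)$, hence changes $\E|Q(X)|$ and $\tau$ by
$O(\ell^{-2})$, and it preserves \eqref{chi}. On $L$ we use the coordinates
$$(u_0,u_3,u_4)=\rho\,\big(t,\ \sqrt{1-t^2}\cos\theta,\ \sqrt{1-t^2}\sin\theta\big),\qquad t\in[-1,1],\quad\theta\in[0,2\pi),$$
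in which $du=\rho^2\,d\rho\,dt\,d\theta$ and $Q=\rho^2(3t^2-1)$. Since
\begin{equation}\label{int0}
\int_0^1|3t^2-1|\,dt=\frac4{3\sqrt3}
\end{equation}
and $\E[X_0^2+X_3^2+X_4^2]=3$, we get $\E|Q(X)|=4/\sqrt3$. The first claim now follows from \eqref{mean}.

Next, $D\overline D=B^2+2\partial_1^2$ with $B=\partial_0-\sqrt2\,\partial_3$. Put $z=u_0-\sqrt2\,u_3$, so that $B\gamma=-z\gamma$ and $Bz=3$.
At $u_1=0$ we find
$$(D\overline D)^2\gamma=(B^4+4B^2\partial_1^2+4\partial_1^4)\gamma
=\big[(z^4-18z^2+27)-4(z^2-3)+12\big]\gamma ,$$
that is,
$$\tau=\int(z^4-22z^2+51)\,d\nu .$$
Under $\nu$ the variables $\rho,t,\theta$ are independent, $\theta$ is uniform, and $t$ has density proportional to $|3t^2-1|$.
As $z=\rho\,(t-\sqrt{2(1-t^2)}\cos\theta)$, the averages of $z^2$ and $z^4$ over $\theta$ are
$$\rho^2\qquad\text{and}\qquad\tfrac12\,\rho^4\,(3+6t^2-7t^4).$$
The polynomial $(3t^2-1)(3+6t^2-7t^4)$ has the primitive $-3t+t^3+5t^5-3t^7$, which vanishes at $0$ and $1$ and equals
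$-20/(9\sqrt3)$ at $1/\sqrt3$. Hence
$$\frac12\int_0^1|3t^2-1|\,(3+6t^2-7t^4)\,dt=\frac{20}{9\sqrt3},$$
which is $5/3$ times \eqref{int0}. By \eqref{chi},
\[
\tau=35\cdot\frac53-22\cdot5+51=-\frac23 .\qedhere
\]
\end{proof}

\appendix

\section{Estimates for Legendre polynomials}\label{app}

We quote two classical results. The Mehler-Heine formula \cite[Theorem 8.1.1]{Sz} states that, locally uniformly in $\zeta\in\mathbb C$,
\begin{equation}\label{MH}
\lim_{\ell\to\infty}P_\ell\Big(\cos\frac\zeta\ell\Big)=J_0(\zeta)=\frac1\pi\int_0^\pi e^{i\zeta\cos\theta}\,d\theta .
\end{equation}
Darboux's formula for Jacobi polynomials, in the uniform version \cite[Theorem 8.21.13]{Sz}, states that for fixed
$\alpha>-1$ and $c>0$, and for $c/n\le\phi\le\pi-c/n$,
\begin{equation}\label{darboux}
P_n^{(\alpha,\alpha)}(\cos\phi)=\frac1{\sqrt{\pi n}}\Big(\frac2{\sin\phi}\Big)^{\alpha+\frac12}
\Big[\cos\Big(\big(n+\alpha+\tfrac12\big)\phi-\big(\alpha+\tfrac12\big)\frac\pi2\Big)+O\Big(\frac1{n\sin\phi}\Big)\Big].
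\end{equation}
Recall that $p(\phi)=P_\ell(\cos\phi)$ and $q(\phi)=-p'(\phi)/\sin\phi$, and that $A$ and $\psi$ are defined in \eqref{Apsi}.

\begin{lemma}\label{lem:leg}
For each fixed $j\ge0$, uniformly for $1/\ell\le\phi\le\pi/2$,
$$\frac{p^{(j)}(\phi)}{\ell^{j}}=A\,\Re\big(i^{\,j}e^{i\psi}\big)+O\big((\ell\phi)^{-3/2}\big),\qquad
\frac{q^{(j)}(\phi)}{\ell^{j+2}}=O\big((\ell\phi)^{-3/2}\big).$$
\end{lemma}

\begin{proof}
The estimates for $p$ and $p'$ follow from \eqref{darboux}, because $P_\ell=P_\ell^{(0,0)}$ and
$P'_\ell=\frac{\ell+1}2P_{\ell-1}^{(1,1)}$. Suppose that the estimates for $p,\dots,p^{(j+1)}$ hold.
The $m$th derivative of $1/\sin\phi$ is $O(\phi^{-m-1})=O(\ell^m/\phi)$, so Leibniz's rule gives, for $0\le m\le j$,
$$q^{(m)}(\phi)=O\big(\ell^{m+1}\phi^{-1}(\ell\phi)^{-1/2}\big)=O\big(\ell^{m+2}(\ell\phi)^{-3/2}\big).$$
Legendre's equation reads $p''=-\lambda p+q\cos\phi$. Differentiating it $j$ times, we obtain
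$$p^{(j+2)}=-\lambda p^{(j)}+O\big(\ell^{j+2}(\ell\phi)^{-3/2}\big).$$
Since $\lambda/\ell^2=1+1/\ell$ and $A/\ell=O((\ell\phi)^{-3/2})$, this is the estimate for $p^{(j+2)}$, and the induction is complete.
\end{proof}

\end{document}
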